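\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lan}{\mathcal L^{\mathrm{an}}}
\newcommand{\Laff}{\mathcal L^{\mathrm{aff}}}
\newcommand{\DD}{\mathbb D}
\newcommand{\BB}{\mathbb B}
\newcommand{\sH}{\mathscr H}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\chr}{char}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Definable sets of Berkovich curves in families and in higher rank}
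\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cubides Kovacsics and Poineau attach a definable set to every strictly affinoid curve over a complete algebraically closed field~$k$. In this article, we show that their construction can be made uniform in all affinoid families, and extends to all valued fields of higher rank, if and only if $k$ has characteristic~$0$. The uniformity covers triangulations, morphisms and radial sets.

In positive characteristic, uniformity still holds if the base is a curve or if the fibres are generically reduced. It fails for an explicit family over the bidisc with a single non-reduced fibre. We also determine when all one-dimensional subanalytic sets have an iso-definable stable completion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(k,|\cdot|)$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value. In this article we determine when analytic curves over~$k$ are definable uniformly in families and over valued fields of arbitrary rank. Our starting point is the work of Pablo Cubides Kovacsics and J\'er\^ome Poineau~\cite{CP}. They cut a strictly $k$-affinoid curve into finitely many simple definable pieces. Such a decomposition, called a \emph{facade}, turns the set of points of type~1 or~2 into a definable set. Analytic morphisms then become definable maps, and definable subsets correspond to radial subsets \cite[Theorems 4.3, 4.12 and 7.5]{CP}. They leave open two extensions: uniformity in families, and fields of higher rank.

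\medbreak

Let $X\to Y$ be a morphism of strictly $k$-affinoid spaces with purely one-dimensional fibres. We prove (Theorem~\ref{thm:main}) that the whole construction is uniform in $y\in Y(k)$ under any one of the following conditions:
\begin{enumerate}[$i)$]
\item $k$ has characteristic $0$;
\item $Y$ has dimension at most $1$;
\item the fibres are generically reduced.
\end{enumerate}
This means that finitely many formulas define facades of all the reduced fibres, as well as the maps induced by a given $Y$-morphism, and that the members of a definable family of subsets are radial with respect to triangulations of bounded size. As an application, Michael Temkin's radiality theorem~\cite{Te17} holds uniformly in such families (Corollary~\ref{cor:mult}).

These conditions are sharp. Over every $k$ of positive characteristic, we give a family over the bidisc, with all fibres but one quasi-smooth, for which the set of points with a disconnected fibre is not subanalytic (Theorem~\ref{thm:counter}). This rules out any uniformly definable version of its fibres.

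In higher rank, we consider all one-dimensional definable sets over all elementary extensions of~$k$. The answer depends on the language (Theorem~\ref{thm:classification}). In the language of affinoid functions, they all have facades if and only if $k$ has characteristic~$0$. In the larger language of Lipshitz used in~\cite{CP}, they all have facades if and only if the \emph{residue field} of~$k$ has characteristic~$0$. The same conditions characterize the iso-definability of their stable completions.

\medbreak

Much is known for algebraic curves. Ehud Hrushovski and Fran\c{c}ois Loeser proved that their stable completions are iso-definable over any valued field \cite[Theorem 7.1.1]{HL}, and Antoine Ducros and Loeser recently triangulated these spaces~\cite{DL}. John Welliaveetil obtained Temkin's theorem in algebraic families of smooth projective curves~\cite{We}. On the analytic side, Will Johnson showed that stable completions are strict pro-definable \cite[Chapter 7]{Jo}, and Katharina H\"ubner and Temkin described adic curves over affinoid fields of higher rank~\cite{HT}. In an affinoid field no non-zero element is smaller than all of~$k^\times$. Uniformity near a degenerate fibre depends on fields which do contain such elements, and this is where the characteristic matters.

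We compare analytic curves with algebraic ones. A single affinoid curve is algebraizable by a theorem of van der Put~\cite{vdP}, and smooth families were studied by L\"utkebohmert~\cite{Lu}. In residue characteristic~$0$, the definable comparison is essentially contained in the work of Hrushovski and Kazhdan~\cite{HK}. In mixed characteristic we use a coarsening of the valuation. For generically reduced fibres we use the approximation method of Tougeron and Elkik~\cite{El}. Facades are then obtained from valuation theory by compactness, in the spirit of~\cite{Te10}. The counterexample rests on a lacunary variant of Abhyankar's series $\sum_j\lambda^{1/p^j}$, the usual source of Artin--Schreier extensions with defect (see~\cite{KuAS}).

\medbreak

Section~\ref{sec:prelim} collects the facts about analytic structures that we use. Section~\ref{sec:alg} contains the algebraization results. In Section~\ref{sec:facades} we construct facades in arbitrary rank and describe the associated definable sets. We return to Berkovich curves in Section~\ref{sec:families}, and give the counterexamples in Section~\ref{sec:counter}.

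\subsection*{Further directions}

We do not know whether, in positive characteristic, the fibres of an arbitrary affinoid family admit triangulations of bounded size. Nor do we know whether an individual definable curve with iso-definable stable completion must have a facade.

\section{Preliminaries}\label{sec:prelim}

Valuations are written multiplicatively. For a valued field $K$, we denote by $K^\circ$, $K^{\circ\circ}$, $\tilde K$ and $K^h$ its valuation ring, maximal ideal, residue field and henselization. We fix $\varpi\in k$ with $0<|\varpi|<1$. The closed Berkovich unit disc is denoted by~$\DD$, and a \emph{Tate series} is an element of some $k^\circ\{\xi_1,\dots,\xi_m\}$.

We will use Newton's lemma in the following form. Let $G$ be a square system of polynomials over a henselian valuation ring, with Jacobian determinant $J$. If $x$ is an integral point with $|G(x)|<|J(x)|^2$, then $G$ has a zero $z$ with $|z-x|\le |G(x)|/|J(x)|$.

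\subsection{Analytic languages}

We consider two expansions of the language of valued fields, with the inverse extended by $0^{-1}=0$. Each has a symbol for every element of a separated Weierstrass system
\[A_{m,n}\subseteq k^\circ\{\xi_1,\dots,\xi_m\}[\![\rho_1,\dots,\rho_n]\!]\]
in the sense of~\cite{CL11}. The symbol is interpreted on $(k^\circ)^m\times(k^{\circ\circ})^n$ by the series, and elsewhere by~$0$.
\begin{itemize}
\item The language $\Lan$ is that of Lipshitz~\cite{Li}, used in~\cite{CP}. Its rings contain the Tate series and all series in $\rho$ with integer coefficients.
\item The language $\Laff$ is that of \cite[Section 3]{CL17}. Its rings consist of the series $g(\xi,\rho,h(\xi,\rho))$, where $g$ is a Tate series and $h$ solves a \emph{henselian system}. All we need about such a system is that it is a square system of Tate series whose Jacobian determinant is a unit at the solution.
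\end{itemize}
The language $\Laff$ is a definitional expansion of the language with Tate series only~\cite{CL17}. In particular, $\Laff$-definable sets are $\Lan$-definable.

Let $\cL$ be either language. We work in a very saturated elementary extension $L$ of $k$. A \emph{model} is a small elementary extension of $k$, which we view inside $L$. For a model $K$ and a tuple $a$, we let $K\gen a$ be the field of values at $a$ of terms with parameters in~$K$. The following facts are known.

\begin{enumerate}[({A}1)]
\item Algebraically closed valued extensions of $k$ with analytic structure eliminate quantifiers, uniformly in the field. Hence they are elementary extensions of $k$ (\cite[Theorem 4.5.15]{CL11}, \cite{LR05}). This applies to all complete algebraically closed extensions of $k$.
\item The field $K\gen a$ is henselian, and its analytic structure extends uniquely to each algebraic extension \cite[Section 4.5]{CL11}. With (A1), it follows that algebraic extensions of $K\gen a$ are closed under terms, that $K\gen a^\alg$ is a model, and that conjugate elements have the same type over $K\gen a$. So the definable closure of $K\gen a$ in $L$ is its perfect hull.
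\item Substituting elements of $K$ for some variables gives rings $A_{m,n}(K)$, which form a separated Weierstrass system \cite[Section 4.5]{CL11}. They are closed under composition and satisfy Weierstrass division and preparation. Every non-zero element is a scalar multiple of an element of Gauss norm $\|\cdot\|$ equal to~$1$. Elements of $A_{m,0}(K)$ are polynomials modulo $K^{\circ\circ}A_{m,0}(K)$.
\item Given a term in one variable $x$ over $K$, one can cover $K^\circ$ by finitely many Swiss cheeses $U$, built from discs of non-zero radius, with the following property \cite[Theorem 5.5.3]{CL11}. Outside a finite subset of $U$, the term equals $R\cdot f(\ell_1,\dots,\ell_{m+n})$. Here $R\in K(x)$, $f\in A_{m,n}(K)$, the $\ell_i$ are homographies over $K$ sending $U$ into the domain of $f$, and $|f(\ell_1,\dots,\ell_{m+n})|$ is a non-zero constant on~$U$.
\item The theory is $C$-minimal: every $K$-definable subset of $L$ is a finite boolean combination of discs over $K$ (\cite{LR98}, \cite{CH}). Hence the value group is o-minimal, and the finite members of a definable family of subsets of $L^n$ have bounded cardinality.
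\end{enumerate}

The next lemma is what distinguishes $\Laff$ from $\Lan$.

\begin{lemma}\label{lem:approx}
Let $\cL=\Laff$, $f\in A_{m,n}(K)$ and $N\ge1$. For each $a$ in the domain of $f$, there is $b\in K\gen a$, algebraic over $K(a)$, such that $|f(a)-b|\le|\varpi|^N$.
\end{lemma}
\begin{proof}
Including the parameters in $a$, write $f(a)=g(a,h(a))$. Truncate $g$ and the henselian system modulo $\varpi^N$ to get polynomials. By Newton's lemma in $K\gen a$, the truncated system has a zero $h'$ with $|h'-h(a)|\le|\varpi|^N$. This zero is non-singular, hence algebraic over $K(a)$. Take for $b$ the value of the truncation of $g$ at $(a,h')$.
\end{proof}

\subsection{Definable curves and families}

\begin{definition}
A \emph{$K$-definable curve} is a $K$-definable set $X\subseteq L^n$ of dimension at most~$1$, in the sense that every $a\in X$ is algebraic over $K\gen t$ for some coordinate $t$ of $a$.

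A collection of sets or maps is \emph{uniformly definable} if its members are defined by instances of finitely many formulas.
\end{definition}

An \emph{affinoid family} is a morphism $X\to Y$ of strictly $k$-affinoid spaces whose fibres have dimension at most~$1$. We choose compatible closed immersions $Y\subseteq\DD^m$ and $X\subseteq\DD^n\times\DD^m$, where $X$ is cut out by Tate series $f_1(x,y),\dots,f_r(x,y)$. For a model $K$ and $y\in Y(K)$, these equations define a set $X_y\subseteq (L^\circ)^n$.

This set is a $K$-definable curve. Indeed, for $y\in Y(k)$, all but finitely many points of the fibre have a coordinate whose value is taken only finitely often on the fibre. By (A5), this is a first-order statement.

\section{Algebraization of curves}\label{sec:alg}

\begin{definition}
Two tuples are \emph{equivalent over $K$} if each is definable over $K$ and the other. A $K$-definable curve $X$ is \emph{algebraizable} if every $a\in X$ is equivalent over $K$ to a tuple $b$ such that $K(b)/K$ has transcendence degree at most~$1$.
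\end{definition}

A curve that is algebraizable in $\Laff$ remains so in $\Lan$.

\subsection{Fields generated by one element}

\begin{lemma}\label{lem:one}
Let $K$ be a model, $t\in L\setminus K$ and $F=K\gen t$. Let $F_0$ be the algebraic closure of $K(t)$ in $F$.
\begin{enumerate}[$i)$]
\item The extension $F/K(t)$ is immediate.
\item If $\cL=\Laff$, then for all $z\in F$ and $N\ge1$ there is $z_0\in F_0$ with $|z-z_0|\le|\varpi^Nz|$.
\item If $\cL=\Laff$ and $K=K^\circ[1/\varpi]$, then $F_0$ is dense in $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $|t|\le1$. Let $z\in F^\times$. By (A4), after dividing $z$ by an element of $K(t)$, we have $z=E(t)$, where $E$ is a scalar multiple of some $f(\ell_1,\dots,\ell_{m+n})$ and $|E|=1$ on a Swiss cheese $U$ containing~$t$. Shrinking $U$ and making an affine change of variable, we reduce to one of two cases. In each, we show that
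\begin{equation}\label{eq:E}\tag{E1}
E(x)=\sum_{i=0}^d g_i(s)\,x^i,
\end{equation}
where $s\in K(x)$ and the $g_i$ belong to $A_{1,0}(K)$ or $A_{0,1}(K)$.

\smallbreak
\textbf{Case 1:} $U=\{|x|\le1,\ |P(x)|=1\}$, with $P\in K^\circ[x]$ monic of degree $d$. Expanding the $\ell_i$ in geometric series shows that $E$ is a scalar multiple of $f(x,1/P(x))$ for some $f\in A_{2,0}(K)$. Set $s=x+1/P(x)$. Weierstrass division of $f(x,s-x)$ by $(x-s)P(x)+1$ gives \eqref{eq:E} with $g_i\in K\otimes A_{1,0}(K)$.

Evaluate at a point $x$ whose residue is transcendental over $\tilde K$. Then $\tilde s$ is a rational function of $\tilde x$ of degree $d+1$, so $1,\tilde x,\dots,\tilde x^d$ are linearly independent over $\tilde K(\tilde s)$. Therefore $\max_i\|g_i\|=|E(x)|=1$.

\smallbreak
\textbf{Case 2:} $U=\{|c|<|x|<1\}$, with $c\in K^{\circ\circ}$ non-zero. Now $E$ is a scalar multiple of $f(x,c/x)$ for some $f\in A_{0,2}(K)$. Set $s=x+c/x$. Division of $f(x,s-x)$ by $x^2-sx+c$ gives \eqref{eq:E} with $d=1$ and $g_i\in K\otimes A_{0,1}(K)$.

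Choose $x\in L^{\circ\circ}$ larger in absolute value than all of $K^{\circ\circ}$. Then $|s|=|x|$, and Weierstrass preparation gives $|g_i(s)|=\|g_i\|\,|x|^{n_i}$ for some $n_i\ge0$. Since
\[g_1(s)\,(x-c/x)=E(x)-E(c/x),\]
we have $\|g_1\|\,|x|^{n_1+1}\le1$, which forces $\|g_1\|\le1$. Then $|g_0(s)|\le1$, and so $\|g_0\|\le1$.

\smallbreak
By \eqref{eq:E}, the residue of $z$ lies in the residue field of $K(t)$. This proves $i)$. Point $ii)$ follows from \eqref{eq:E} and Lemma~\ref{lem:approx}.

Point $iii)$ follows from $ii)$ if the powers of $|\varpi|$ are coinitial in $|F^\times|$. Otherwise, by $i)$, we may assume after a translation that $|t|$ is smaller than all of $|K^\times|$, and then the powers of $|t|$ are coinitial. In this case $U$ contains a closed disc around $0$ with radius in $|K^\times|$. After rescaling, $E\in A_{1,0}(K)$, and division by $x^N$ shows that $E(t)$ is within $|t|^N$ of $K[t]$.
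\end{proof}

\begin{theorem}\label{thm:alg}
Every $K$-definable curve is algebraizable in each of the following cases:
\begin{enumerate}[$i)$]
\item $\chr\tilde k=0$;
\item $\cL=\Laff$ and $\chr k=0$;
\item $\cL=\Laff$ and $K=K^\circ[1/\varpi]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $a$ be algebraic over $F=K\gen t$, where $t$ is a coordinate of $a$. We may assume that $t\notin K$. Set $F_1=F\cdot F_0^\sep$. It suffices to show that $F_1=F^\sep$. Indeed, as $F_0$ is algebraically closed in $F$, restriction then identifies their absolute Galois groups. The separable closure of $F$ in $F(a)$ is thus $F(b)$ for some $b$ algebraic over $K(t)$, and $a$ is equivalent to $(t,b)$ by (A2).

Recall two classical facts about a henselian field $E$. If its residue characteristic is $0$, it has no proper immediate algebraic extension. If $E_0$ is a dense subfield, then $E^\sep=E\cdot E_0^\sep$, by Krasner's lemma.

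The extension $F^\sep/F_1$ is immediate by Lemma~\ref{lem:one}~$i)$. So the first fact settles case $i)$. The second fact and Lemma~\ref{lem:one}~$iii)$ settle case $iii)$.

In case $ii)$, consider the coarsening with valuation ring $L^\circ[1/\varpi]$, and write $E'$ for the corresponding residue field of a subfield $E$. It has characteristic $0$. The field $F'$ is henselian for the induced valuation, and the powers of $|\varpi|$ are coinitial in its value group. By Lemma~\ref{lem:one}~$ii)$, $F_0'$ is dense in $F'$. By the second fact, $F_1'$ contains $F'\cdot(F_0')^\alg=(F')^\alg$. Hence $F^\alg/F_1$ is immediate for the coarsening, and the first fact applies.
\end{proof}

\subsection{Affinoid families}

In this subsection $\cL=\Laff$ and the characteristic is arbitrary. We begin with a uniform \L ojasiewicz inequality.

\begin{lemma}\label{lem:loj}
Let $h_1(x,y),\dots,h_s(x,y)$ be Tate series that have finitely many common zeros $x\in(k^\circ)^n$ for each $y\in(k^\circ)^m$. Let $K$ be a model and $y\in(K^\circ)^m$. Then there are $c\in\mathbb N$ and monic polynomials $Q_1,\dots,Q_n$ over $K^\circ$ such that, for all $i$ and all $x\in(L^\circ)^n$,
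\[|\varpi^cQ_i(x_i)|\le\max_j|h_j(x,y)|.\]
\end{lemma}
\begin{proof}
Set $R_n=A_{n,0}(K)[1/\varpi]$. Let $K'$ be the residue field of the valuation ring $R_0$, with its induced valuation. By Weierstrass division, the functions in $A_{m,n}$ are $1$-Lipschitz, so they descend to $K'$. Thus $K'$ is an elementary extension of $k$ by (A1). By (A5), the ideal of $R_n$ generated by the $h_j(x,y)$ has finitely many zeros in $(K'^\circ)^n$.

We show by induction on $n$ that, for any ideal $I\subseteq R_n$ with finitely many such zeros, $R_n/I$ is finite over $R_0$. Let $n>0$. Some element of $I$ does not vanish identically on $(K'^\circ)^n$. Up to a unit of $R_0$, it has Gauss norm~$1$. After a polynomial change of variables, Weierstrass preparation provides a monic polynomial $W\in A_{n-1,0}(K)[x_n]$ in $I$, and
\[R_n=R_{n-1}[x_n]+WR_n.\]
So $R_n/I$ is finite over its subring $R_{n-1}/I'$, where $I'=I\cap R_{n-1}$. A zero of $I'$ gives a homomorphism from this subring to $K'$, which extends to $R_n/I$. The extension sends $x_n$ to a root of $W$, which lies in $K'^\circ$. By the displayed equality, it is the evaluation at a zero of $I$. Hence $I'$ has finitely many zeros, and the induction hypothesis applies.

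It follows that there are monic polynomials $P_i$ over $R_0$ and $c\in\mathbb N$ such that $\varpi^cP_i(x_i)$ is a combination of the $h_j(x,y)$ with coefficients in $A_{n,0}(K)$. Let $Q_i$ be the product of the monic linear factors of $P_i$ with root in $K^\circ$. Then $|Q_i|\le|P_i|$ on $L^\circ$.
\end{proof}

\begin{proposition}\label{prop:reduced}
Let $X\to Y$ be an affinoid family whose fibres over $Y(k)$ are generically reduced. Then $X_y$ is algebraizable for every model $K$ and every $y\in Y(K)$.
\end{proposition}
\begin{proof}
Each fibre over $Y(k)$ is smooth at all but finitely many $k$-points. So Lemma~\ref{lem:loj} applies to the $f_j$ together with the minors of size $n-1$ of $(\partial f_j/\partial x_i)$. Let $\mu(x)$ be the maximum of their absolute values at $(x,y)$.

Divide each $f_j$ successively by $Q_1(x_1)^2,\dots,Q_n(x_n)^2$, treating the coefficients of these polynomials as new variables. The quotients are Tate series, which we truncate modulo $\varpi^{2c+1}$. This gives $G_j\in K^\circ[x]$ and $q_{ij}\in A_{n,0}(K)$ with
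\[f_j(x,y)=G_j(x)+\varpi^{2c+1}\sum_i q_{ij}(x)\,Q_i(x_i)^2.\]
Hence $|f_j-G_j|\le|\varpi|\mu^2$ on $(L^\circ)^n$, and the first partial derivatives of $f_j-G_j$ are bounded by $|\varpi|\mu$.

Let $a\in X_y$ and write $\mu=\mu(a)$. If $\mu=0$, then $a\in K^n$. Otherwise $\mu$ is attained by a minor. After renumbering, $a=(t,a')$, and the Jacobian determinant of $f=(f_1,\dots,f_{n-1})$ in the last $n-1$ variables has absolute value $\mu$ at $a$. The same holds for $G=(G_1,\dots,G_{n-1})$, and $|G(a)|<\mu^2$. Newton's lemma gives $b'$ with $G(t,b')=0$ and $|b'-a'|<\mu$. The Jacobian determinant of $G$ still has absolute value $\mu$ at $(t,b')$. So $b'$ is algebraic over $K(t)$, and $\mu$ is definable from $(t,b')$.

By Taylor's formula, $a'$ and $b'$ are the only zeros of $f(t,\cdot)$ and $G(t,\cdot)$, respectively, in the open polydisc of radius $\mu$ containing them. Thus $a$ and $(t,b')$ are equivalent over $K$.
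\end{proof}

\begin{proposition}\label{prop:curvebase}
Let $X\to Y$ be an affinoid family with $\dim Y\le1$. Then $X_y$ is algebraizable for every model $K$ and every $y\in Y(K)$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:alg}, we may assume that $\chr k>0$. If $y\in Y(k)$, apply Proposition~\ref{prop:reduced} to the reduced fibre. So let $y\notin Y(k)$. A Zariski-closed subset of $X$ of dimension at most~$1$ has finite fibres over all but finitely many points of $Y(k)$, hence over $y$. We may therefore modify $X$ along such subsets. We may also pull back along finite covers of $Y$. This reduces us to the case where $Y$ is a connected quasi-smooth curve and $X$ is normal and purely two-dimensional, hence flat over~$Y$.

Let $\Sigma\subseteq Y(k)$ be finite. We claim that there is a finite cover $Y'\to Y$ by a connected quasi-smooth curve such that the normalization $X'$ of $X\times_YY'$ has generically reduced fibres above~$\Sigma$. We use Epp's theorem (\cite{Epp}, \cite[Tag 09F9]{St}). It applies to an extension $R\subseteq S$ of discrete valuation rings such that the residue field of $R$ is the largest perfect subfield of that of $S$. It provides a finite extension of the fraction field of $R$ after which, upon normalizing, all ramification indices are~$1$.

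Apply this to the localizations of the affinoid algebras at a point of $\Sigma$ and at a generic point of its fibre. The hypothesis holds because the residue field of $S$ embeds in $k(\!(T)\!)$. Normalizations are finite since affinoid algebras are excellent. Ramification index $1$ means that the morphism is quasi-smooth at the generic point considered, and this persists under further base change. So one cover works for all these points, which proves the claim.

First take for $\Sigma$ a set meeting the image of every component of $X$. Then $X'\to Y'$ is quasi-smooth at some point of each component, so only finitely many of its fibres fail to be generically reduced. Apply the claim again to those fibres, and conclude by Proposition~\ref{prop:reduced}.
\end{proof}

\section{Facades of definable curves}\label{sec:facades}

In this section $\cL$ is either language. We adapt the facades of~\cite{CP} to an arbitrary model~$K$.

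\subsection{Facades}

\begin{definition}\label{def:facade}
A \emph{brick} over $K$ is a $K$-point or a set of one of the following forms:
\begin{enumerate}[$i)$]
\item an \emph{annulus} $\{t: r<|t|<1\}$, with $r\in|K|$ and $0\le r<1$;
\item a \emph{tube} $\{(t,u): |t|\le1,\ |P(t)|=1,\ Q(t,u)=0\}$. Here $P\in K^\circ[t]$ is monic, $Q\in K^\circ[t,u]$ is monic in $u$, its reduction $\tilde Q$ is irreducible, and the discriminant of $\tilde Q$ in $u$ vanishes only at zeros of $\tilde P$.
\end{enumerate}
A \emph{facade} of a $K$-definable curve is a finite partition into $K$-definable \emph{pieces}, each with a $K$-definable bijection onto a brick.
\end{definition}

The \emph{residue classes} of a tube are the fibres of $(t,u)\mapsto(\tilde t,\tilde u)$. By Hensel's lemma, $t$ maps each of them bijectively onto an open unit disc.

\begin{lemma}\label{lem:tube}
On a tube $B$ over $K$, the condition $\tilde t\notin\tilde K$ determines a complete type over $K$. If $D\subseteq B$ is definable, then $D$ or $B\setminus D$ meets only finitely many residue classes. Their number is bounded in terms of the formulas defining $B$ and $D$.
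\end{lemma}
\begin{proof}
The type of $t$ is determined by (A5). By Lemma~\ref{lem:one}~$i)$, the residue field of $K\gen t$ is $\tilde K(\tilde t)$. So $Q(t,\cdot)$ is irreducible over $K\gen t$, and its roots have the same type. Since this holds over every model, the rest follows by compactness.
\end{proof}

A \emph{refinement} of a facade is obtained by finitely many operations of two kinds. We may cut an annulus at a radius in $|K|$, which yields two annuli and a tube with $Q=u$. We may also remove from a tube the residue classes above an element of $\tilde K$, and split each into a $K$-point and a punctured disc. The new coordinates are affine functions of $t$. By (A5) and Lemma~\ref{lem:tube}, finitely many given $K$-definable subsets become unions of pieces in some refinement.

\begin{theorem}\label{thm:existence}
Let $X$ be an algebraizable $K$-definable curve. Then every $a\in X$ is equivalent over $K$ to a point of a tube, and $X$ has a facade.
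\end{theorem}
\begin{proof}
We may assume that $a$ is equivalent to a tuple generating a function field $E/K$ of transcendence degree~$1$. We use two theorems of Kuhlmann. If $E/K$ is immediate, then $E^h=K(t)^h$ for some $t$ \cite[Theorem 1.3]{Ku19}. If $K(t)/K$ is not immediate, then $K(t)$ is defectless \cite[Theorem 1.1]{Ku10}.

If $|E^\times|\ne|K^\times|$, choose $t$ whose value generates the quotient. Then again $E^h=K(t)^h$. In these two cases we may assume that $|t|\le1$, and we use the tube with $P=1$ and $Q=u$.

If $\tilde E\ne\tilde K$, choose $t$ such that $\tilde E/\tilde K(\tilde t)$ is finite and separable. Then $E^h/K(t)^h$ is unramified. Take a primitive element of the residue extension that is integral over $\tilde K[\tilde t]$. Lift its minimal polynomial to $Q$, and the element itself to a root $u\in E^h$ of $Q(t,\cdot)$. Then $E^h=K(t,u)^h$, and $(t,u)$ lies in a tube.

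In all cases $a$ is equivalent to $(t,u)$ by (A2). By compactness, $X$ has a finite partition into definable sets, each in definable bijection with a subset of a tube. It remains to refine these tubes.
\end{proof}

\subsection{Definable set associated to a facade}

Let $B$ be an annulus or a tube, and $a\in B$. Set $\delta(a)=|t(a)|$ for an annulus and $\delta(a)=1$ for a tube. For $r\in|L|$ with $r\le\delta(a)$, we define a type $\eta_{a,r}$ over $L$. For an annulus, it is the generic type of the disc $|t-t(a)|\le r$. For a tube and $r<1$, it is the generic type of this disc inside the residue class of $a$. For a tube and $r=1$, it is the type of Lemma~\ref{lem:tube}.

Let $\BB$ be the sort of closed discs, points included. The set of the $\eta_{a,r}$ is identified with a definable subset of $\BB$ for an annulus. For a tube, it is identified with the union of a point and a definable subset of $\tilde L^2\times\BB$. Given a facade $\cS$ of $X$, we let $X^\cS$ be the disjoint union of these sets and of the pieces that are points, as in \cite[Definition 4.9]{CP}.

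A subset of $X^\cS$ is \emph{$\cS$-radial} if, on each annulus and tube, it is a finite boolean combination of sets
\[\{\eta_{a,r}: r\bowtie\gamma\,\delta(a)^e\},\qquad\gamma\in|K|,\quad e\in\mathbb Q,\quad{\bowtie}\in\{<,\le\}.\]
Recall that the \emph{stable completion} $\widehat X$ is the pro-definable set of generically stable types on $X$ \cite[Section 8]{CP}. It is \emph{iso-definable} if it is in pro-definable bijection with a definable set, possibly in imaginary sorts. By \cite[Section 3.2]{HL} and (A5), the stable completion of the affine line is~$\BB$.

\begin{theorem}\label{thm:definable}
Let $X$ be a $K$-definable curve with a facade $\cS$.
\begin{enumerate}[$i)$]
\item The natural map $X^\cS\to\widehat X$ is a pro-definable bijection. In particular, $\widehat X$ is iso-definable.
\item If $X'$ has a facade $\cS'$ and $h\colon X\to X'$ is definable, then the induced map $X^\cS\to X'^{\cS'}$ is definable.
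\item Given finitely many $K$-definable subsets of $X^\cS$, there is a refinement $\cS_1$ for which they are all $\cS_1$-radial.
\end{enumerate}
\end{theorem}
\begin{proof}
$i)$ Let $r>0$. By (A5) and Lemma~\ref{lem:tube}, a definable set belongs to $\eta_{a,r}$ if and only if it meets more than $N$ residue classes of the relevant disc or tube, where $N$ depends only on the formulas involved. So these types are definable, uniformly in $(a,r)$. Each is also finitely satisfiable in a model, hence generically stable. This gives a pro-definable injection.

Conversely, a generically stable type concentrates on a piece, and its image under $t$ is the generic type of a closed disc. In a tube, either this is the unit disc, or the type concentrates on one residue class. So the map is onto.

$ii)$ Two distinct elements of $X'^{\cS'}$ are separated by a piece, or by the trace of a closed disc on an annulus or on a residue class. Call these the \emph{test sets}. They form a definable family. Now $h$ sends $\eta$ to $\eta'$ if and only if $h^{-1}(D)\in\eta\Leftrightarrow D\in\eta'$ for every test set $D$. This is a definable condition by~$i)$.

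$iii)$ Let $H$ be one of the sets and $B$ an annulus or a tube of $\cS$. For $a\in B$, the set $H_a=\{r:\eta_{a,r}\in H\}$ is a finite union of intervals. Their endpoints lie in the value group of the model $K\gen{t(a)}^\alg$, or are zero. By Lemma~\ref{lem:one}~$i)$, they have the form $|R(t(a))|^{1/n}$ with $R$ a rational function over~$K$. By compactness, $B$ has a finite definable partition on each part of which $H_a$ is given by a fixed boolean combination of conditions $r\bowtie|R_j(t(a))|^{1/n}$.

Refine $\cS$ so that all these parts are unions of pieces, and all zeros and poles of the non-zero $R_j$ are pieces. On each new annulus or tube, $|R_j|$ is a monomial in the new function $\delta$, and radii have been rescaled by a constant.
\end{proof}

A collection of facades is \emph{uniformly definable} if the number of pieces and the degrees of the polynomials $P$ and $Q$ are bounded, and the bijections are uniformly definable.

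\begin{corollary}\label{cor:uniform}
Let $(X_y)_{y\in Y}$ be a $k$-definable family of curves. If $X_y$ is algebraizable for every model $K$ and every $y\in Y(K)$, then the $X_y$ have uniformly definable facades.

Moreover, if the data in Theorem~\ref{thm:definable} are uniformly definable, then so are the induced maps, and the refinements and boolean combinations can be chosen of bounded length.
\end{corollary}
\begin{proof}
That given formulas define a facade of $X_y$ is a first-order condition on $y$ and their parameters. By hypothesis, every $y$ in every model satisfies one of these conditions for some parameters. By compactness, finitely many conditions suffice. The same argument applies to refinements and radial descriptions. The proofs of $i)$ and $ii)$ above are already uniform.
\end{proof}

\section{Families of analytic curves}\label{sec:families}

The bijections in Definition~\ref{def:facade} are only definable. In the facades of \cite[Definition 4.2]{CP}, which we call \emph{analytic facades}, the pieces come from a triangulation and the charts are analytic. We now show that this can be achieved uniformly. For $y\in Y(k)$, we also write $X_y$ for the fibre as a Berkovich space with its reduced structure, and $X_y^{(1,2)}$ for its set of points of type~1 or~2.

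\begin{theorem}\label{thm:main}
Let $X\to Y$ be an affinoid family with purely one-dimensional fibres. Assume that $\chr k=0$, or that $\dim Y\le1$, or that the fibres are generically reduced.
\begin{enumerate}[$i)$]
\item The curves $X_y$, for $y\in Y(k)$, have uniformly $\Laff$-definable analytic facades $\cS_y$. In particular, they have triangulations of bounded size, and the sets $X_y^{(1,2)}$ are identified with the uniformly definable sets $X_y^{\cS_y}(k)$.
\item If $X'\to Y$ is another such family and $h\colon X\to X'$ is a $Y$-morphism, then the maps $h_y\colon X_y^{(1,2)}\to X_y'^{(1,2)}$ are uniformly definable.
\item Given a uniformly $\Lan$-definable collection of subsets of the $X_y^{(1,2)}$, there is $N$ with the following property. Each member is the trace of a set that is radial with respect to a triangulation with at most $N$ vertices, and is a union of at most $N$ basic radial sets and vertices.
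\end{enumerate}
\end{theorem}
\begin{proof}
We work in $\Laff$ until the last step. By Theorem~\ref{thm:alg} and Propositions~\ref{prop:reduced} and~\ref{prop:curvebase}, all fibres over all models $K$ are algebraizable. By Theorem~\ref{thm:existence}, each point $a$ of such a fibre is equivalent over $K$ to a point $b=(t,u)$ of a tube.

\smallbreak
\textbf{Step 1:} \textit{The charts may be given by terms.}

We arrange that $K\gen a=K\gen b$. In characteristic~$0$ this holds by (A2). In characteristic~$p$, the Frobenius preserves $K$, permutes the function symbols and sends tubes to tubes. So $K\gen{b^q}=K\gen b^q$ for $q\in p^{\mathbb Z}$. The field $K\gen t=K\gen{t^p}(t)$ has degree at most $p$ over its subfield of $p$-th powers, and so does its finite extension $K\gen b$. Replace $b$ by some $b^q$ lying in $K\gen a$. Then $K\gen a=K\gen b(a)$ is finite and purely inseparable over $K\gen b$. It is therefore equal to $K\gen{b^q}$ for some $q\in p^{\mathbb Z}$.

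By compactness, the sets $X_y(k)$ have uniformly definable partitions into a bounded number of sets $V$ of the following kind. There is a bijection $\sigma$ from $V$ onto a subset of a tube $B$, such that $\sigma$ and $\tau=\sigma^{-1}$ are given by terms from a fixed finite list, with parameters in~$k$.

\smallbreak
\textbf{Step 2:} \textit{The charts may be taken analytic.}

Refine $B$ so that $\sigma(V)$ is a union of pieces and, on each piece, every subterm $\varphi$ of $\tau$ or $\sigma\circ\tau$ satisfies just one of
\[\varphi=0,\qquad0<|\varphi|<1,\qquad|\varphi|=1,\qquad|\varphi|>1.\]
By compactness, this takes a bounded number of operations. The equations of $B$ define a quasi-smooth affinoid curve. A piece contained in $\sigma(V)$ that is not a point consists of the $k$-points of an analytic domain $B'$ of this curve. With its coordinate, $B'$ is an open annulus or a tube in the sense of~\cite{CP}.

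An analytic function on $B'$ that satisfies one of the four conditions on $k$-points satisfies it everywhere. So induction on subterms shows that $\tau$ is an analytic map $B'\to X_y$. The same induction applies to $\sigma$. At each stage, either the next operation gives $0$ along $\tau(B')$ by convention, and we replace it by $0$, or it is analytic on a domain containing $\tau(B')$, and we restrict to that domain. We obtain a strictly analytic domain $W\subseteq\DD^n$ containing $\tau(B')$ and an analytic map $\sigma\colon W\to\mathbb A^{2,\mathrm{an}}$ such that $\sigma\circ\tau$ is the inclusion of $B'$.

Now $B'$ is Zariski-closed in an analytic domain $\Omega$ of the plane. As $\sigma$ is separated, $\tau$ is a closed immersion of $B'$ into the reduced curve $W'=X_y\cap\sigma^{-1}(\Omega)$. Its image is an irreducible component of $W'$. So $\tau$ is an open immersion, except at the points where this component meets another one. These points are singular on $X_y$, hence finite in number. They are exactly the points of $\tau(B'(k))$ that are not in its interior in $X_y(k)$. So they form uniformly definable sets, whose size is bounded by (A5). Refine once more to make them pieces. Then $\tau$ maps each annulus and tube isomorphically onto an analytic domain of $X_y$.

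\smallbreak
\textbf{Step 3:} \textit{The pieces come from a triangulation.}

The pieces partition $X_y(k')$ for every complete algebraically closed extension $k'$ of $k$, by (A1). Hence they partition the Berkovich space $X_y$. Let $S$ consist of the pieces that are points and of the centres of the tubes. Then $X_y\setminus S$ is a disjoint union of analytic domains isomorphic to open annuli and open discs. These have no boundary, so they are open in $X_y$. As $X_y$ is compact, $S$ meets each connected component. Thus $S$ is a triangulation. The preimages of its edges and of its vertices of type~2 under the retraction are our annuli and tubes. The maps to the residue curves are given by $(\tilde t,\tilde u)$. This proves~$i)$.

\smallbreak
\textbf{Step 4:} \textit{Morphisms and radial sets.}

In the charts, one sees that a point of $X_y(k')$ lies above $x\in X_y^{(1,2)}$ if and only if it realizes the restriction to $k$ of the corresponding type. So $h_y$ is the map of Theorem~\ref{thm:definable}~$ii)$, and $ii)$ follows from Corollary~\ref{cor:uniform}.

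For $iii)$, apply Corollary~\ref{cor:uniform} in $\Lan$. Refinements of $\cS_y$ are again analytic, and $r/\delta(a)$ is the radius function of the associated triangulation. Cut the annuli at the radii where two of the monomials involved, including $\delta$, cross. The boolean combinations then become unions of basic radial sets in the sense of \cite[Definition 7.1]{CP}.
\end{proof}

\begin{remark}
The same proof applies, with the same formulas, to $y\in Y(k')$ for all complete algebraically closed extensions $k'$ of $k$. So the theorem covers the geometric fibres above all points of the Berkovich space~$Y$.
\end{remark}

\begin{corollary}\label{cor:mult}
Let $h$ be as in Theorem~\ref{thm:main}~$ii)$. There is $N$ with the following property. Let $y\in Y(k)$ be such that the fibres of both families at $y$ are quasi-smooth and $h_y$ is quasi-\'etale outside a finite set. Then $X_y$ has a triangulation with at most $N$ vertices with respect to which all the sets $\{x\in X_y:\deg_x(h_y)=d\}$ are radial.
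\end{corollary}
\begin{proof}
By (A5), the number of ramification points of $h_y$ and the size of its fibres are bounded by some $M$ independent of $y$. At the other points of type~1, the degree is~$1$.

Let $x$ be of type~2, let $x'=h_y(x)$, and let $b$ be a $k'$-point above $x'$. The extension $\sH(x)/\sH(x')$ is separable, so its degree $\deg_x(h_y)$ is the number of preimages of $b$ lying above $x$. Some boolean combination $D$ of at most $M$ test sets belongs to the type $x$ and to no other element of $h_y^{-1}(x')$. For any such $D$, we have $\deg_x(h_y)=d$ if and only if the set of points with exactly $d$ preimages in $D$ belongs to the type $x'$. This condition is uniformly definable.

As in Step~4, there is thus a triangulation of bounded size, containing the ramification points, for which the loci agree on $X_y^{(1,2)}$ with radial sets. The loci are themselves radial, and radial sets are determined by their points of type~1 and~2 \cite[Theorems 7.21 and 7.5]{CP}.
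\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section $\tilde k$ has characteristic $p>0$. Set $\wp(z)=z^p-z$, $q_i=p^{i^2}$ and
\[\theta(\rho)=\sum_{j\ge1}\rho^{q_j},\qquad\theta_i(\rho)=\sum_{j>i}\rho^{q_j/q_{i+1}}=\rho+\cdots.\]

\subsection{A stable completion that is not iso-definable}

We treat two situations at once.
\begin{itemize}
\item If $\chr k=p$, then $\cL$ is either language and $c=\varpi$. Here $\theta(ct)$ and $\theta_i(ct)$ are Tate series.
\item If $\chr k=0$, then $\cL=\Lan$, and $c\in L^{\circ\circ}$ is larger in absolute value than all of $k^{\circ\circ}$.
\end{itemize}
In both cases, choose $\lambda\in L$ such that $|c|^{-n}<|\lambda|$ and $|p\lambda^n|<1$ for all $n$. Set $k_1=k\gen c^\alg$ and $K_0=k_1\gen\lambda^\alg$. By Lemma~\ref{lem:one}~$i)$, we have $|k_1^\times|=|k^\times|\,|c|^{\mathbb Q}$, which does not contain $|\lambda|$, and the value group of $k_1\gen\lambda$ is $|k_1^\times|\,|\lambda|^{\mathbb Z}$.

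Let $O$ be the ring of elements of $L$ bounded by a power of $|\lambda|$. Then $pO\subseteq L^{\circ\circ}$. Fix compatible $p$-power roots of $\lambda$, and set
\[v_i=\sum_{j=1}^i\lambda^{1/q_j}.\]

\begin{lemma}\label{lem:nolimit}
No $a\in K_0$ satisfies $|a-v_i|=|\lambda|^{1/q_{i+1}}$ for all $i$.
\end{lemma}
\begin{proof}
Such an $a$ would lie in $O$ and in a finite extension $E$ of $k_1\gen\lambda$. The element $a^{q_i}-\sum_{j\le i}\lambda^{q_i/q_j}$ of $E$ is congruent to $(a-v_i)^{q_i}$ modulo $pO$. So its absolute value is $|\lambda|^{1/p^{2i+1}}$. As $i$ is arbitrary, $|k_1^\times|\,|\lambda|^{\mathbb Z}$ has infinite index in $|E^\times|$, a contradiction.
\end{proof}

By saturation, there is $v\in L$ with $|v-v_i|=|\lambda|^{1/q_{i+1}}$ for all $i$. By the lemma, every $a\in K_0$ satisfies $|v-a|>|v-v_i|$, and so $|v-a|=|v_i-a|$, for large $i$. This has two consequences. By (A5), a $K_0$-definable set containing $v$ contains $v_i$ for large $i$. By Lemma~\ref{lem:one}~$i)$, the model $K=K_0\gen v^\alg$ has value group $|k_1^\times|\,|\lambda|^{\mathbb Q}$.

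\begin{proposition}\label{prop:notiso}
The stable completion of the $K$-definable curve
\[C=\{(t,z): |t|\le1,\ \wp(z)=\lambda\theta(ct)-vct\}\]
is not iso-definable.
\end{proposition}
\begin{proof}
Let $0<r\le1$. Let $K_1\supseteq K$ be a model with $r\in|K_1|$, let $t$ be generic over $K_1$ in the disc $|t|\le r$, and set $F=K_1\gen t$. Say that $r$ is \emph{split} if the equation of $C$ has a root $z\in F$. This does not depend on $K_1$. Indeed, for each term, the existence of parameters making it a root for generic $t$ is a first-order condition.

\smallbreak
\textbf{Step 1:} \textit{Reduction of the equation.}

For $z\in F\cap O$, the polynomial $\wp(z+T)-\wp(z)$ reduces to $T^p-T$. By Hensel's lemma, $\wp(F\cap O)$ is an additive group containing $F^{\circ\circ}$, and the equation has either $0$ or $p$ roots in $F$. So $r$ is split if and only if the generic type of the disc $|t|\le r$ has $p$ preimages in $\widehat C$.

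Modulo $\wp(F\cap O)$, every element of $F\cap O$ is congruent to its $p$-th power. Set $x=ct$. We have $\lambda x^{q_j}=(\lambda^{1/q_j}x)^{q_j}$, and $\lambda\sum_{j>i}x^{q_j}$ is congruent to $(\lambda^{1/q_{i+1}}\theta_i(x))^{q_{i+1}}$ modulo $pO$. Hence, for every $v'\in K_1\cap O$ and every $i$,
\begin{equation}\label{eq:AS}\tag{E2}
\lambda\theta(x)-v'x\equiv(v_i-v')\,x+\lambda^{1/q_{i+1}}\theta_i(x)\pmod{\wp(F\cap O)}.
\end{equation}

\smallbreak
\textbf{Step 2:} \textit{Each $r=|\lambda|^{-1/q_{i+1}}$ is split.}

For $v'=v$, the right-hand side of \eqref{eq:AS} lies in $F^{\circ\circ}$.

\smallbreak
\textbf{Step 3:} \textit{No $r=|c|^m$ with $m\in\mathbb N$ is split.}

Suppose that some term gives a root. Consider the set of $v'$ for which this term, with suitable parameters, solves $\wp(z)=\lambda\theta(ct)-v'ct$ for generic $t$ in the disc. This set is $K_0$-definable and contains $v$, so it contains some $v_i$. By \eqref{eq:AS}, there is $z\in F$ with $\wp(z)=\lambda^{1/q_{i+1}}\theta_i(ct)$. The right-hand side has absolute value greater than $1$. Therefore
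\[z^p=\lambda^{1/q_{i+1}}c^{m+1}\,t'\,(1+\varepsilon),\qquad t'=t/c^m,\quad|\varepsilon|<1.\]
So $\tilde t'$ is a $p$-th power in $\tilde F$. But $\tilde F=\tilde K_1(\tilde t')$ by Lemma~\ref{lem:one}~$i)$, a contradiction.

\smallbreak
\textbf{Step 4:} \textit{Conclusion.}

If $\widehat C$ were iso-definable, the map $\widehat C\to\BB$ induced by $t$ would be definable, and so would the set of split radii. Being $K$-invariant, this set would be a finite union of intervals with endpoints in $|K|$. By Step~2, one of them contains $|\lambda|^{-1/q_i}$ for all large $i$. Its right endpoint lies in $|k_1^\times|\,|\lambda|^{\mathbb Q}$ and exceeds all these values, so it exceeds some $|c|^m$. Then $|c|^m$ is split, which contradicts Step~3.
\end{proof}

\begin{theorem}\label{thm:classification}
Let $k$ have arbitrary residue characteristic. The following are equivalent:
\begin{enumerate}[$i)$]
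\item every $\cL$-definable curve over every model has a facade;
\item every $\cL$-definable curve over every model has an iso-definable stable completion;
\item either $\cL=\Laff$ and $\chr k=0$, or $\cL=\Lan$ and $\chr\tilde k=0$.
\end{enumerate}
In any characteristic, $\Laff$-definable curves over a model $K$ with $K=K^\circ[1/\varpi]$ have facades.
\end{theorem}
\begin{proof}
Theorems~\ref{thm:alg} and~\ref{thm:existence} give $iii)\Rightarrow i)$ and the last assertion. Theorem~\ref{thm:definable} gives $i)\Rightarrow ii)$, and Proposition~\ref{prop:notiso} gives $ii)\Rightarrow iii)$.
\end{proof}

\subsection{A family over the bidisc}

\begin{theorem}\label{thm:counter}
Assume that $\chr k=p$. Let $X\subseteq\DD^4$ be defined by
\[w^p-s^{p-1}w=\theta(\varpi t)-\varpi yt,\]
viewed as a family over the bidisc with coordinates $(s,y)$. All its fibres are quasi-smooth curves, except the one at the origin.
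\begin{enumerate}[$i)$]
\item The set of $(s,y)\in(k^\circ)^2$ such that $X_{s,y}$ is disconnected is not $\Lan$-definable.
\item The sets $X_{s,y}^{(1,2)}$ cannot be identified with uniformly $\Lan$-definable sets, even in imaginary sorts, in such a way that the maps $t\colon X^{(1,2)}_{s,y}\to\BB$ are uniformly definable.
\item Some fibre over a model of rank $2$ has no facade, and its stable completion is not iso-definable.
\end{enumerate}
\end{theorem}
\begin{proof}
The partial derivatives of the equation in $w$ and $t$ are $-s^{p-1}$ and $\varpi y$, which gives quasi-smoothness.

Let $s\ne0$. Set $\ell=s^{-p}$, $v'=\ell y$ and $z=w/s$. The equation becomes $\wp(z)=\ell\theta(\varpi t)-v'\varpi t$. Write $v_i(\ell)=\sum_{j\le i}\ell^{1/q_j}$. The computation \eqref{eq:AS} is valid in $k\{t\}$ modulo $\wp(k\{t\})$, which contains all series of norm less than~$1$. Take $i$ with $|\ell^{1/q_{i+1}}\varpi|<1$. Then the fibre is isomorphic, over the $t$-disc, to
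\[\wp(z)=\beta t,\qquad\beta=(v_i(\ell)-v')\,\varpi.\]
If $|\beta|<1$, this is a disjoint union of $p$ copies of the $t$-disc. Otherwise it is the disc $|z|\le|\beta|^{1/p}$, and the Gauss point of the $t$-disc has a single preimage.

Let $\Delta$ be the set of pairs $(\ell,v')$ with a disconnected fibre. It has two properties. First, for each $\ell$ with $|\ell|\ge1$, there is $v'$ with $(\ell,v')\in\Delta$. Second, for each $j$, if $(\ell,v')\in\Delta$ and $|\ell^{1/q_{j+1}}\varpi|>1$, then $|v'-v_j(\ell)|=|\ell|^{1/q_{j+1}}$. If $\Delta$ were $\Lan$-definable, these properties would hold in the model $K_0$. Taking $\ell=\lambda$ would contradict Lemma~\ref{lem:nolimit}. This proves~$i)$.

Point $ii)$ follows, since $\Delta$ is also the set where the Gauss point has $p$ preimages. For $iii)$, note that $K$ has rank~$2$ and that the fibre at $(\lambda^{-1/p},v/\lambda)$ is the curve of Proposition~\ref{prop:notiso}.
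\end{proof}

\end{document}
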